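\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\sd}{\mathsf{d}}
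\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\bar z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\loc}{loc}

\title[A short proof of the existence of capillary CMC disks]{A short proof of the existence of capillary constant mean curvature disks in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng proved that a smooth sphere in $\RR^3$ supports branched disks of constant mean curvature, constant contact angle and index at most one, for almost every rescaling of data lying below a convex barrier. We give a short, self-contained proof of this theorem. The main simplification is to rescale approximate solutions according to their oscillation rather than their energy. Compactness then follows from a single hole-filling estimate, and the approximate solutions are never differentiated twice.
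\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Statement}
Let $\Sigma\subset\RR^3$ be a smoothly embedded sphere, with outward unit normal $\bN$. Let $\Sigma'=\partial\Omega'$ be a smooth closed convex surface with $\Sigma\subset\overline{\Omega'}$. Mean curvature will mean the sum of the principal curvatures, and $\underline{H'}$ is the minimum of the mean curvature of $\Sigma'$. On the unit disk $\bB$ we study maps $u:(\overline\bB,\partial\bB)\to(\RR^3,\Sigma)$ with
\begin{equation}\label{eq:bvp}
\begin{cases}
\Delta u=H\,u_{x^1}\times u_{x^2}&\text{in }\bB,\\
u_r+\tau\,\bN(u)\times u_\theta\perp T_u\Sigma&\text{on }\partial\bB.
\end{cases}
\end{equation}
A conformal solution has mean curvature $H$, and its Gauss map $\nu=u_{x^1}\times u_{x^2}/|u_{x^1}\times u_{x^2}|$ satisfies $\nu\cdot\bN=\tau$ along the boundary. Our purpose is to reprove the following result of Cheng~\cite[Theorem 1.1]{Cheng23}.

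\begin{thm}\label{thm:main}
Let $0\le H<\underline{H'}$ and $|\tau|<1$. For almost every $r\in(0,1)$, problem~\eqref{eq:bvp} with data $(rH,r\tau)$ has a smooth solution $u:(\overline\bB,\partial\bB)\to(\overline{\Omega'},\Sigma)$ which is a non-constant, weakly conformal branched immersion of index at most one.
\end{thm}

The terminology is that of~\cite{Cheng23}. For a \emph{branched immersion} we require that $\nabla u$ have finitely many zeros in $\overline\bB$ and that $\nu$ extend smoothly to $\overline\bB$. The \emph{index} of a solution of~\eqref{eq:bvp} is the index on $C^\infty(\overline\bB)$ of the capillary stability form
\begin{equation}\label{eq:I}
I_u(g)=\int_\bB|\nabla g|^2-|\nabla\nu|^2g^2
+\int_{\partial\bB}\Big[\frac{\tau}{\sqrt{1-\tau^2}}\,\nu_r\cdot\widetilde X+\frac{u_r\cdot\bN}{1-\tau^2}\,h^\Sigma(\widetilde\nu,\widetilde\nu)\Big]g^2\,d\theta.
\end{equation}
Here $h^\Sigma(v,w)=-w\cdot\nabla_v\bN$, and $\widetilde\nu$, $\widetilde X$ are the unit vectors in the directions of $\nu-\tau\bN$ and $\bN-\tau\nu$.

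\subsection{Context}
For $\tau=0$, existence goes back to Struwe~\cite{Struwe84,Struwe88}. Index bounds in that case are due to Fraser~\cite{Fraser} when $H=0$ and to Cheng~\cite{Cheng22} in general, the latter following Cheng--Zhou~\cite{ChengZhou}. The proof of Theorem~\ref{thm:main} in~\cite{Cheng23} uses a perturbation of Sacks--Uhlenbeck type~\cite{SU}. It proves that the perturbed critical points are smooth and obey uniform small-energy estimates, by means of $W^{2,q}$ theory for an oblique derivative system. A Pohozaev identity then compares the concentration scale with the perturbation parameter, and a second-order differential inequality removes the singularity of the blow-up limit. Gao and Zhu~\cite{GaoZhu} have recently treated variable angles and arbitrary codimension, again through regularity and compactness theory for perturbed critical points. They also obtain an energy identity, which we neither need nor prove.

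Several of our tools are borrowed. We keep from~\cite{SU,Struwe88,Cheng23} the general plan of perturbing and using monotonicity in a parameter, and from~\cite{Cheng22,Cheng23} the cutoff of $H$ and the exponential barrier. Monotonicity in a regularizing parameter is familiar from the viscosity method, see~\cite{Riviere}. Hole filling is due to Widman~\cite{Widman}, and is a classical way to treat solutions of small oscillation~\cite{HW}. The argument for the index bound adapts Hofer~\cite{Hofer} and Ghoussoub--Preiss~\cite{GP}. The Cauchy--Riemann system in Section~\ref{subsec:regularity} is a coordinate-free version of the one used in~\cite{Cheng23} to study branch points. We combine it with a special case of Adams' potential estimate~\cite{Adams} and with the similarity principle~\cite{Vekua}. See M\"uller~\cite{Muller} for related results at non-perpendicular free boundaries. Bounding the length of a free boundary by the area goes back to~\cite{HN,Dziuk}. The use of conformal variations in Section~\ref{sec:index} is due to Ejiri--Micallef~\cite{EM}, and the form~\eqref{eq:I} is computed in~\cite{RS}.

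No result of~\cite{Cheng22,Cheng23,GaoZhu} is used. Apart from textbook analysis, geometry and topology, we quote only Wente's lemma, which is stated in Section~\ref{subsec:removal}.

\subsection{Outline}
We perturb the capillary energy by $\frac\ep4\int|\nabla u|^4$. One application of the monotonicity trick gives non-constant critical points $u_k$ of index at most one, with bounded energy and with perturbation term tending to zero. We rescale $u_k$ by the shortest distance over which it changes by a fixed small amount $\delta_0$. The rescaled maps have oscillation at most $\delta_0$ on every disk of diameter one, so hole filling bounds their H\"older norms. The limit is therefore non-constant, and this in turn forces the rescaled perturbation parameter to zero. Thus we need no regularity theory for $u_k$, no small-energy estimate and no Pohozaev identity.

The limit is defined on a plane or a half-plane. The maximum principle excludes the plane. On the half-plane, conformality shows that the boundary curve has finite length, which removes the singularity at infinity. Smoothness and the structure of branch points both come from one reflected Cauchy--Riemann system.

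\subsection{Organization}
Section~\ref{sec:functional} sets up the variational problem and Section~\ref{sec:estimates} contains the analysis. Section~\ref{sec:index} relates the second variation to~\eqref{eq:I}. The perturbed critical points are found in Section~\ref{sec:existence}, and Section~\ref{sec:proof} concludes.

\section{The perturbed functional}\label{sec:functional}
\subsection{Notation}
We fix $H$ and $\tau$ as in Theorem~\ref{thm:main}. We write $z=x^1+ix^2$ and extend the dot and cross products complex bilinearly. Subscripts $r,\theta$ denote polar derivatives.

Choose $\sd\in C_c^\infty(\RR^3)$ with $|\nabla\sd|\le1$ which equals the signed distance to $\Sigma$ near $\Sigma$, so that $X:=\nabla\sd$ equals $\bN$ on $\Sigma$. Almost all our test fields are built from
\[
Z(y,y')=y-y'-\big[\sd(y')-\sd(y)-X(y)\cdot(y'-y)\big]X(y).
\]
If $y,y'\in\Sigma$, then $Z(y,y')\in T_y\Sigma$. Since the bracket is a Taylor remainder,
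\begin{equation}\label{eq:Z}
|Z(y,y')|\le3|y-y'|,\qquad\big|\nabla_{y,y'}\big(Z(y,y')-(y-y')\big)\big|\le C|y-y'|.
\end{equation}

The function $\ell=\dist(\cdot,\Omega')$ is convex, and it is smooth outside $\overline{\Omega'}$. There $\Delta\ell$ is the mean curvature of a parallel surface of $\Sigma'$, and is positive. Choose $t_0>0$ so that $\Delta\ell>H$ on $\{0<\ell\le t_0\}$. Fix a smooth $f:\RR^3\to[0,H]$ which is supported in $\{\ell<t_0\}$ and equals $H$ near $\overline{\Omega'}$.

We work in the closed submanifold
\[
\cM=\{u\in W^{1,4}(\bB;\RR^3):u(\partial\bB)\subset\Sigma\}
\]
of $W^{1,4}$. Its tangent vectors at $u$ are the fields $\varphi\in W^{1,4}$ with $\varphi\in T_u\Sigma$ on $\partial\bB$. Let $\Pi$ be the nearest point projection to $\Sigma$. Adding to $u$ the harmonic extension of $(\Pi(u)-u)|_{\partial\bB}$ defines a smooth retraction $\cR$ of a neighborhood of $\cM$ onto $\cM$, which takes smooth maps to smooth maps. Restriction to $\partial\bB$ is a homotopy equivalence from $\cM$ to the free loop space of $\Sigma$. Hence $\cM$ is connected and $\pi_1(\cM)\cong\pi_2(\Sigma)\cong\ZZ$.

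\subsection{Defining the perturbed functional}
Let $U$ be $\bB$, the upper half-plane $\RR^2_+$, or $\RR^2$. Put $\{b,u\}=b_{x^1}\cdot u_{x^2}-b_{x^2}\cdot u_{x^1}$. For smooth maps, with $b$ compactly supported in $\overline U$, Stokes' theorem gives $\int_U\{b,u\}=\int_{\partial U}b\cdot du$. By approximation, $\int_U\{b,u\}=0$ for such maps of class $W^{1,2}_{\loc}$ if one of the two has zero trace. Given $r\in(0,1]$ and a weight $a\ge0$ on $U$, set
\begin{align*}
\beta_u(\varphi)&=\int_Uf(u)\,\varphi\cdot u_{x^1}\times u_{x^2}+\tau\{\varphi\times X(u),u\},\\
\alpha^{r,a}_u(\varphi)&=\int_U(1+a|\nabla u|^2)\nabla u\cdot\nabla\varphi+r\beta_u(\varphi).
\end{align*}

\begin{defi}
Let $O\subset\overline U$ be relatively open, and let $a$ be smooth and positive, or zero. Consider maps in $C^0(O)\cap W^{1,p}_{\loc}(O)$, where $p=4$ if $a>0$ and $p=2$ if $a=0$. Let $u$ be such a map, with $u(O\cap\partial U)\subset\Sigma$. A field $\varphi$ of the same class is \emph{admissible} if it has compact support in $O$ and $\varphi\in T_u\Sigma$ on $\partial U$. We call $u$ an \emph{$(r,a)$-solution} if $\alpha^{r,a}_u(\varphi)=0$ for all admissible $\varphi$.
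\end{defi}

If $m$ is a holomorphic change of variables, then $u\circ m$ is a solution with weight $(a\circ m)|m'|^{-2}$. For smooth $u$ and $\varphi$ on $\overline\bB$,
\begin{equation}\label{eq:by-parts}
\alpha^{r,0}_u(\varphi)=\int_\bB\varphi\cdot\big(-\Delta u+rf(u)u_{x^1}\times u_{x^2}\big)+\int_{\partial\bB}\varphi\cdot\big(u_r+r\tau X(u)\times u_\theta\big).
\end{equation}
So a smooth $(r,0)$-solution with values in $\overline{\Omega'}$ solves~\eqref{eq:bvp} with data $(rH,r\tau)$.

The integrand of $\alpha^{r,a}_u(\varphi)$ has the form
\begin{equation}\label{eq:structure}
\langle\nabla u,\nabla\varphi\rangle_{r,u}+a|\nabla u|^2\nabla u\cdot\nabla\varphi+O(|\varphi||\nabla u|^2),
\end{equation}
where $\langle\xi,\eta\rangle_{r,y}=\xi\cdot\eta-r\tau X(y)\cdot(\eta_1\times\xi_2+\xi_1\times\eta_2)$ is an inner product with $(1-|\tau|)|\xi|^2\le\langle\xi,\xi\rangle_{r,y}\le2|\xi|^2$. Write
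\[
e_a(u)=|\nabla u|^2+a|\nabla u|^4,\qquad\kappa=\tfrac12(1-|\tau|).
\]
By~\eqref{eq:Z} and~\eqref{eq:structure} we can fix $\delta_0>0$, independent of $r$ and $a$, with two properties. First, $|\nabla_yZ(y,c)-\mathrm{Id}|\le\frac12$ when $|y-c|\le4\delta_0$. Second, if $c\in\RR^3$ and $|u-c|\le4\delta_0$ on the support of a cutoff function $\zeta\ge0$, then
\begin{equation}\label{eq:coercive}
\alpha^{r,a}_u\big(\zeta Z(u,c)\big)\ge\kappa\int\zeta\,e_a(u)-C\int\big(|\nabla u|+a|\nabla u|^3\big)|u-c||\nabla\zeta|.
\end{equation}

\begin{lemm}
The smooth $1$-form $\beta$ on $\cM$ is closed.
\end{lemm}
\begin{proof}
Let $\Phi:[0,1]^2\times\overline\bB\to\RR^3$ be a smooth family of maps in $\cM$. The integral of $\beta$ around the boundary of the square is a linear combination of
\[
\int_{\partial[0,1]^2\times\bB}\Phi^*(f\,\mathrm{vol}_{\RR^3})\qquad\text{and}\qquad\int_{\partial[0,1]^2\times\partial\bB}\Phi^*\mathrm{vol}_\Sigma.
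\]
Both forms are closed, and the first vanishes on $[0,1]^2\times\partial\bB$ because $\dim\Sigma=2$. So both integrals are zero by Stokes' theorem. Thus $d(\cR^*\beta)$ vanishes on smooth data, and by density it vanishes identically.
\end{proof}

Let $\tM\to\cM$ be the universal cover if $\beta$ is not exact, and the connected double cover if it is. On $\tM$ we have $\beta=dW$ for a smooth function $W$. In the first case a generator of the deck group adds a nonzero constant to $W$. So in both cases:
\begin{equation}\label{eq:proper}
\text{\parbox{0.8\textwidth}{a sequence in $\tM$ along which $W$ is bounded, and whose projection to $\cM$ converges, has a convergent subsequence.}}
\end{equation}
We use the same letter for a point of $\tM$ and for the underlying map. For $s\ge1$ and $\ep\ge0$ define on $\tM$
\[
E_{s,\ep}=sD+\ep P+W,\qquad D(u)=\frac12\int_\bB|\nabla u|^2,\qquad P(u)=\frac14\int_\bB|\nabla u|^4.
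\]
Then $dE_{s,\ep}=s\,\alpha^{1/s,\ep/s}$, so for $\ep>0$ the critical points are the $(1/s,\ep/s)$-solutions on $\overline\bB$. Fix two distinct points $o_0,o_1\in\tM$ over the same constant map, and let
\[
\omega(s,\ep)=\inf_\gamma\max_\gamma E_{s,\ep}\ \ge W(o_0),
\]
where $\gamma$ runs over the paths in $\tM$ from $o_0$ to $o_1$.

\begin{lemm}\label{lemm:basic}
Let $\ep>0$ and $E=E_{s,\ep}$.
\begin{enumerate}
\item[(a)] Every critical point satisfies $|u|\le R_0$, where $R_0$ depends only on $\Sigma$ and $f$.
\item[(b)] Every non-constant critical point satisfies $\osc_\bB u>4\delta_0$.
\item[(c)] Constant maps are local minima of $E$, and $\omega(s,\ep)>\max\{E(o_0),E(o_1)\}$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) Take $R_0$ with $\Sigma\cup\supp f\subset\{|y|<R_0\}$. For a unit vector $\mathbf e$, the field $\varphi=(u\cdot\mathbf e-R_0)^+\mathbf e$ has zero trace and $\beta_u(\varphi)=0$. Testing with it gives $\varphi=0$.

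(b) Otherwise~\eqref{eq:coercive}, with $\zeta=1$ and $c=u(1)\in\Sigma$, gives $\nabla u=0$.

(c) Choose $\eta>0$ such that $\|\nabla u\|_4\le\eta$ implies $\osc_\bB u\le\delta_0$. For such $u$ put $c=u(1)$, and move $u$ by the flow of the vector field $-Z(\cdot,c)$, which is tangent to $\Sigma$ and fixes $c$. By the choice of $\delta_0$, the resulting path $u^t$ satisfies
\[
|u^t-c|\le e^{-t/2}|u-c|,\qquad e^{-3t/2}|\nabla u|\le|\nabla u^t|\le e^{-t/2}|\nabla u|.
\]
Its lift to $\tM$ therefore converges to a constant map $u^\infty$ which depends continuously on $u$. By~\eqref{eq:coercive},
\[
E(u)-E(u^\infty)=s\int_0^\infty\alpha^{1/s,\ep/s}_{u^t}\big(Z(u^t,c)\big)\,dt\ge\frac{\kappa\ep}6\|\nabla u\|_4^4.
\]
Since $dE=0$ at constant maps, $E(u^\infty)$ is locally constant in $u$. This proves the first claim.

No path of constant maps joins $o_0$ to $o_1$, because $\Sigma$ is simply connected. Applying $u\mapsto u^\infty$, we see that no path from $o_0$ to $o_1$ stays in $\{\|\nabla u\|_4\le\eta\}$. At the first time that $\|\nabla u\|_4=\eta$ we have $E\ge E(o_0)+\kappa\ep\eta^4/6$. The last such time gives the same bound for $o_1$.
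\end{proof}

\subsection{A Palais--Smale type condition}
\begin{lemm}\label{lemm:PS}
Let $\ep>0$ and $u_j\in\tM$. If $P(u_j)$ and $E_{s,\ep}(u_j)$ are bounded and $\|dE_{s,\ep}(u_j)\|\to0$, then a subsequence converges in $\tM$.
\end{lemm}
\begin{proof}
We may assume that the maps $u_j$ converge to some $u\in\cM$, uniformly and weakly in $W^{1,4}$. By~\eqref{eq:Z}, the tangent vectors $Z(u_j,u)$ differ from $u_j-u$ by $o(1)$ in $W^{1,4}$. Testing with them and using~\eqref{eq:structure}, we get, with $r=1/s$ and $a=\ep/s$,
\[
\int_\bB\langle\nabla u_j,\nabla u_j-\nabla u\rangle_{r,u}+a|\nabla u_j|^2\nabla u_j\cdot(\nabla u_j-\nabla u)\to0.
\]
By weak convergence, this also holds with $\nabla u$ in place of $\nabla u_j$ in the first factor of each term. Subtract, and use $(|\xi|^2\xi-|\eta|^2\eta)\cdot(\xi-\eta)\ge\frac14|\xi-\eta|^4$. This gives $u_j\to u$ in $W^{1,4}$, and~\eqref{eq:proper} applies.
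\end{proof}

\subsection{The second variation}\label{subsec:second}
For an $(r,a)$-solution $u$ and an admissible field $\varphi$, define
\begin{equation}\label{eq:Q}
Q^{r,a}_u(\varphi)=\frac d{dt}\Big|_{t=0}\alpha^{r,a}_{u+t\varphi}(\varphi)-\alpha^{r,a}_u\big((\nabla^2\sd)_u(\varphi,\varphi)X(u)\big).
\end{equation}
At a critical point of $E_{s,\ep}$, the Hessian is $sQ^{1/s,\ep/s}_u$. Indeed, let $u^t$ be a curve in $\cM$ through $u$ with velocity $\varphi$ and acceleration $\psi$ at $t=0$. Differentiating $\sd(u^t)|_{\partial\bB}=0$ twice shows that $\psi+(\nabla^2\sd)_u(\varphi,\varphi)X(u)$ is admissible, which gives the claim. By the index of a critical point we mean the index of its Hessian.

The form $Q$ transforms like $\alpha$ under holomorphic changes of variables. Beyond this, the passage to the limit uses only the following evident property.
\begin{itemize}
\item[$(*)$] Both $\alpha^{r,0}_u(\varphi)$ and $Q^{r,0}_u(\varphi)$ are integrals over $\supp\varphi$ of quadratic forms in $(\nabla u,\nabla\varphi)$ whose coefficients are smooth in $(r,u,\varphi)$. For bounded $\varphi$, the terms that contain $a$ are at most $C\int_{\supp\varphi}a(|\nabla u|^4+|\nabla\varphi|^4)$, with $C$ depending on $\sup|\varphi|$.
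\end{itemize}

\section{Main estimates}\label{sec:estimates}
\subsection{Solutions of small oscillation}
In this subsection $U$ is $\RR^2_+$ or $\RR^2$, and $U_\rho(x)=\overline U\cap\bB_\rho(x)$ for $x\in\overline U$.

\begin{prop}\label{prop:holder}
There are $\mu\in(0,1)$ and $C$, independent of $r$ and $a$, with the following property. Let $u$ be an $(r,a)$-solution on $U_R(x_0)$, and suppose that $\osc u\le\delta_0$ and $\sup a\le3\inf a$ there. Then
\begin{equation}\label{eq:morrey}
\int_{U_\rho(x)}e_a(u)\le C\Big(\frac\rho R\Big)^{2\mu}\int_{U_R(x_0)}e_a(u)\qquad\text{for }x\in U_{R/2}(x_0),\ \rho\le R/2.
\end{equation}
\end{prop}
\begin{proof}
Let $16\rho\le R$. We choose a cutoff function $\zeta$ with $|\nabla\zeta|\le C/\rho$, a set $\cA\subset U_{8\rho}(x)\setminus U_\rho(x)$ containing $\supp\nabla\zeta$, and a point $c$, as follows.

If $\bB_{2\rho}(x)\subset U$, let $\zeta=1$ on $\bB_\rho(x)$, with support in $\bB_{2\rho}(x)$. Let $\cA$ be the annulus between these disks and $c$ the mean of $u$ over $\cA$.

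Otherwise let $x'\in\partial U$ be nearest to $x$. Let $\zeta=1$ on $U_{3\rho}(x')$, with support in $U_{6\rho}(x')$, and let $\cA$ be the half-annulus between them. Let $c$ be a point of $\Sigma$ nearest to the mean $\bar u$ of $u$ over $\cA$. Then $|c-\bar u|\le|u-\bar u|$ on $\cA\cap\partial U$. Averaging and using the trace and Poincar\'e inequalities, we get $|c-\bar u|\le C\rho^{-1}\int_\cA|\nabla u|$.

In both cases $\zeta Z(u,c)$ is admissible, $|u-c|\le2\delta_0$, and $\|u-c\|_{L^q(\cA)}\le C\rho\|\nabla u\|_{L^q(\cA)}$ for $q=2,4$. So~\eqref{eq:coercive} and H\"older's inequality give
\[
\int_{U_\rho(x)}e_a(u)\le C\int_{U_{8\rho}(x)\setminus U_\rho(x)}e_a(u).
\]
Adding $C$ times the left side to both sides gives $\int_{U_\rho(x)}e_a(u)\le\frac C{C+1}\int_{U_{8\rho}(x)}e_a(u)$, and~\eqref{eq:morrey} follows by iteration.
\end{proof}

\begin{prop}\label{prop:compactness}
Let $v_k$ be uniformly bounded $(r_k,a_k)$-solutions on $U_{R_k}(0)$, where $R_k\to\infty$ (we allow $R_k=\infty$), $r_k\to r>0$, $a_k>0$ and $|\nabla\log a_k|\le1$. Suppose that
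\[
|v_k(z)-v_k(z')|\le\delta_0\ \text{ for }|z-z'|\le1,\qquad\sup_k\int|\nabla v_k|^2<\infty,\qquad\int a_k|\nabla v_k|^4\to0.
\]
Then a subsequence converges locally uniformly on $\overline U$ to a bounded map $v$ of finite energy. If $v$ is non-constant, then along this subsequence:
\begin{enumerate}
\item[(a)] $v_k\to v$ strongly in $W^{1,2}_{\loc}(\overline U)$, and $v$ is an $(r,0)$-solution.
\item[(b)] If $v$ is smooth and $Q^{r,0}_v$ is negative definite on a plane of smooth admissible fields, then for large $k$ the form $Q^{r_k,a_k}_{v_k}$ is negative definite on a plane of admissible fields.
\end{enumerate}
\end{prop}
\begin{proof}
Proposition~\ref{prop:holder} applies with $R=\frac12$. By Morrey's Dirichlet growth theorem the $v_k$ are locally bounded in $C^{0,\mu}$. So a subsequence converges locally uniformly and weakly in $W^{1,2}_{\loc}$.

Suppose that the limit $v$ is non-constant. For large $R$, the integrals $\int_{U_R(0)}|\nabla v_k|^4$ then stay away from zero, so $\inf_{U_R(0)}a_k\to0$. Since $|\nabla\log a_k|\le1$, it follows that $a_k\to0$ locally uniformly. In view of $(*)$, the terms containing $a_k$ therefore tend to zero for any bounded sequence of test fields $\varphi_k$ which have a common compact support and satisfy $|\nabla\varphi_k|\le C|\nabla v_k|+b$ with a fixed $b\in L^4$. This covers all the fields below.

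Fix a cutoff function $\zeta\ge0$ and a large $j$. Test the equation for $v_k$ with $\zeta Z(v_k,v_j)$. By~\eqref{eq:Z} and~\eqref{eq:structure},
\[
\limsup_{k\to\infty}\int\zeta\,\langle\nabla v_k,\nabla v_k-\nabla v_j\rangle_{r,v}\le C\sup_{\supp\zeta}|v-v_j|,
\]
with $C$ independent of $j$. Letting $j\to\infty$ gives $\limsup_k\int\zeta\langle\nabla v_k,\nabla v_k\rangle_{r,v}\le\int\zeta\langle\nabla v,\nabla v\rangle_{r,v}$. Hence the convergence is strong.

Given $\psi\in C_c^\infty(\overline U;\RR^3)$ and $g\in C_c^\infty(\overline U)$ with $g|_{\partial U}=0$, put
\[
\varphi[w]=\psi+\big(g-\psi\cdot X(w)\big)X(w).
\]
The field $\varphi[v_k]$ is admissible for $v_k$, and $\varphi[v_k]\to\varphi[v]$ in $C^0\cap W^{1,2}$. By $(*)$, $\alpha^{r,0}_v(\varphi[v])=0$. Any field $\varphi$ admissible for $v$ is a limit in $C^0\cap W^{1,2}$ of fields $\varphi[v]$: let $\psi$ approximate $\varphi$, and let $g$ approximate $\varphi\cdot X(v)$, which has zero trace. This proves (a).

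In (b), take $\psi=\varphi$ and $g=\varphi\cdot X(v)$ for each $\varphi$ in the plane. Then $\varphi[v]=\varphi$, the field $\varphi[v_k]$ is linear in $\varphi$, and $Q^{r_k,a_k}_{v_k}(\varphi[v_k])\to Q^{r,0}_v(\varphi)$ by $(*)$. Negative definiteness is an open condition on quadratic forms on a plane.
\end{proof}

\subsection{Regularity and branch points}\label{subsec:regularity}
\begin{prop}\label{prop:regularity}
Let $u$ be an $(r,0)$-solution on $\overline U$, where $U$ is $\bB$, $\RR^2_+$ or $\RR^2$.
\begin{enumerate}
\item[(a)] $u$ is smooth on $\overline U$.
\item[(b)] If $u$ is non-constant, then near each $z_0\in\overline U$ we have $u_z=(z-z_0)^nF$, with $n\ge0$ an integer and $F$ smooth and nowhere zero.
\end{enumerate}
\end{prop}
\begin{proof}
By conformal invariance we may work near a point $z_0\in\partial\RR^2_+$. At an interior point the proof is the same, without the reflection.

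\smallskip\noindent\textbf{Step 1: Reflection.} Define a complex linear map of $\CC^3$ by
\[
S(y)\xi=\xi+(i-1)(X(y)\cdot\xi)X(y)+ir\tau X(y)\times\xi.
\]
Its eigenvalues are $1+(i-1)|X|^2$ and $1\pm r\tau|X|$, so it is invertible. Put
\[
b=rf(u)u_{x^1}\times u_{x^2},\qquad G=S(u)u_z,\qquad\Gamma=(S(u))_{\bz}\,u_z+\tfrac14S(u)b.
\]
Then $|G|$ is comparable to $|\nabla u|$, and $|\Gamma|\le C|G|^2$. Call a function \emph{symmetric} if its values at $z$ and $\bz$ are complex conjugates, and extend $G$ and $\Gamma$ symmetrically. We claim that
\begin{equation}\label{eq:CR}
G_{\bz}=\Gamma\quad\text{in the sense of distributions on }\CC.
\end{equation}
Every test function is $\phi_1+i\phi_2$ with $\phi_1,\phi_2$ symmetric. So it suffices to show that $\re\int_{\RR^2_+}(G\cdot\phi_{\bz}+\Gamma\cdot\phi)=0$ for symmetric $\phi\in C_c^\infty(\CC;\CC^3)$. Write $S(u)^T\phi=\psi=\varphi+i\chi$, with $\varphi$ and $\chi$ real. Then
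\[
4\re(G\cdot\phi_{\bz}+\Gamma\cdot\phi)=\re(4u_z\cdot\psi_{\bz}+b\cdot\psi)=\nabla u\cdot\nabla\varphi+b\cdot\varphi+\{\chi,u\}.
\]
On the real axis $\phi$ is real, so there, with $X=X(u)$ and $g=\phi\cdot X$,
\[
\varphi=\phi-gX\in T_u\Sigma,\qquad\chi=r\tau\,\varphi\times X+gX.
\]
The integral of $\{\chi,u\}$ depends only on the trace of $\chi$. Moreover, since $X=\nabla\sd$, we have $\{gX(u),u\}=\{g,\sd(u)\}$ for scalar $g$, and this integrates to zero because $\sd(u)$ has zero trace. So the integral in question is $\frac14\alpha^{r,0}_u(\varphi)=0$, which proves~\eqref{eq:CR}.

\smallskip\noindent\textbf{Step 2: Smoothness.} Since $u$ is continuous, Proposition~\ref{prop:holder} gives $\int_{\bB_\rho(z)}|\Gamma|\le C\rho^{2\mu}$ for $z$ near $z_0$ and small $\rho$. Let $B$ be a small disk centered at $z_0$, and let $\cC\Gamma(z)=\frac1\pi\int_B\frac{\Gamma(w)}{z-w}$, with integration against area in $w$. By H\"older's inequality,
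\[
|\cC\Gamma(z)|^{2+\mu}\le\Big(\int_B\frac{|\Gamma(w)|}{|z-w|^{\mu}}\Big)^{1+\mu}\int_B\frac{|\Gamma(w)|}{|z-w|^{2-\mu^2}}.
\]
The first factor is bounded on $B$, as one sees by summing over dyadic annuli. The second is integrable in $z$. Since $G-\cC\Gamma$ is holomorphic in $B$, we obtain $G\in L^{2+\mu}_{\loc}(B)$.

If $G\in L^p_{\loc}$ with $2<p<4$, then~\eqref{eq:CR} and the Calder\'on--Zygmund inequality give $G\in W^{1,p/2}_{\loc}\subset L^{2p/(4-p)}_{\loc}$. After finitely many such steps, $G\in W^{1,q}_{\loc}(B)$ for all $q<\infty$.

For a symmetric solution of~\eqref{eq:CR}, the condition $\Gamma\in W^{k,q}$ on a half-disk implies $G\in W^{k+1,q}$ on smaller half-disks. Indeed, derivatives in $x^1$ commute with the reflection, and the equation supplies the remaining ones. Since $\Gamma$ is a smooth function of $u$ and $G$, part (a) follows by induction.

\smallskip\noindent\textbf{Step 3: Zeros of $u_z$.} As $u_{x^1}\times u_{x^2}=2i\,u_{\bz}\times u_z$, we can write $\Gamma=AG$ with a complex matrix $A$ that is smooth on $\overline{\RR^2_+}$. Extend $A$ symmetrically. The norm of $\cC$ on $L^\infty(B)$ is at most the diameter of $B$. So if $B$ is small, the equation $Y=\mathrm{Id}+\cC(AY)$ has a unique bounded solution, which is close to $\mathrm{Id}$. It is symmetric by uniqueness, lies in $W^{1,q}_{\loc}(B)$, and solves $Y_{\bz}=AY$. By the induction in Step 2 it is smooth up to the real axis from above.

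Now $Y^{-1}G$ is holomorphic in $B$. Thus either $u_z$ vanishes near $z_0$ or it factors as in (b). The set of points of the first kind is open and closed, hence empty when $u$ is non-constant.
\end{proof}

\subsection{The maximum principle}
\begin{prop}\label{prop:max}
Let $v$ be a bounded $(r,0)$-solution of finite energy on $\overline U$.
\begin{enumerate}
\item[(a)] If $U=\RR^2_+$, then $v$ is weakly conformal and takes values in $\overline{\Omega'}$.
\item[(b)] If $U=\RR^2$, then $v$ is constant.
\end{enumerate}
\end{prop}
\begin{proof}
The map $v$ is smooth, and $\Delta v=h\,v_{x^1}\times v_{x^2}$ with $h=rf(v)$. So $v_z\cdot v_z$ is holomorphic and integrable. In case (a) it is real on the real axis, because the boundary condition gives $v_{x^1}\cdot v_{x^2}=0$, and it extends by reflection. An integrable entire function vanishes, so $v$ is weakly conformal in both cases.

Put $K=\underline{H'}$ and $w=e^{K\ell(v)}-1$. Where $\ell(v)>0$ and $\nabla v\ne0$, let $\nu$ be the unit normal of $v$ and $\sigma=\nu\cdot\nabla\ell$. The matrix $\nabla^2\ell$ is non-negative and annihilates $\nabla\ell$, so $\nabla^2\ell(\nu,\nu)\le(1-\sigma^2)\Delta\ell$. Hence
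\begin{equation}\label{eq:barrier}
\begin{split}
\Delta w&=\tfrac12Ke^{K\ell}|\nabla v|^2\big[\Delta\ell-\nabla^2\ell(\nu,\nu)+K(1-\sigma^2)+h\sigma\big]\\
&\ge\tfrac12Ke^{K\ell}|\nabla v|^2\big[\min\{\Delta\ell,K\}-|h|\big].
\end{split}
\end{equation}
The last bracket is positive by the choice of $f$, and $\Delta w=0$ at zeros of $\nabla v$ in $\{w>0\}$. So $w\ge0$ is bounded and subharmonic. In case (a) it vanishes on $\partial U$, and hence everywhere by the Phragm\'en--Lindel\"of principle.

In case (b), $w$ is constant by Liouville's theorem. If this constant is positive, then~\eqref{eq:barrier} gives $\nabla v=0$. If it is zero, choose $y\in\RR^3$ with $\sup\ell(v+y)=t_0$, which is possible by the intermediate value theorem. Inequality~\eqref{eq:barrier} holds for $v+y$ with the same $h$, and the bracket is still positive because $|h|\le H$. Now the constant is positive, so again $\nabla v=0$.
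\end{proof}

\subsection{Removal of isolated singularities}\label{subsec:removal}
Wente's lemma~\cite{Wente},~\cite[Lemma A.1]{BC} states that for scalar $p,q\in W^{1,2}(\bB)$, the equation $\Delta\phi=\{p,q\}$ has a solution in $W^{1,2}_0(\bB)\cap C^0(\overline\bB)$. We also use the usual logarithmic cutoffs at a point $x$. These are smooth functions $0\le\zeta_n\le1$ which vanish near $x$, equal $1$ outside $\bB_{1/n}(x)$, and satisfy $\|\nabla\zeta_n\|_2\to0$.

\begin{prop}\label{prop:removal}
Let $u$ be a smooth, weakly conformal $(r,0)$-solution on $\overline\bB\setminus\{-1\}$, with finite energy and values in $\overline{\Omega'}$. Then $u$ extends to a smooth $(r,0)$-solution on $\overline\bB$.
\end{prop}
\begin{proof}
The function $w=\sd(u)$ lies in $W^{1,2}_0(\bB)$ and satisfies $|\Delta w|\le C|\nabla u|^2$. Let $g$ be the harmonic extension of a smooth function on $\partial\bB$ which vanishes near $-1$ and has $|g|\le1$. With logarithmic cutoffs at $-1$,
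\[
\int_{\partial\bB}g\,w_r=\lim_{n\to\infty}\int_\bB\zeta_ng\,\Delta w+\nabla(\zeta_ng)\cdot\nabla w=\int_\bB g\,\Delta w,
\]
since $\int_\bB\nabla g\cdot\nabla w=0$. Therefore $\int_{\partial\bB}|w_r|\le C\int_\bB|\nabla u|^2$.

The boundary condition reads $u_r=-r\tau\,\bN\times u_\theta+w_r\bN$. Since $|u_r|=|u_\theta|$, it gives
\[
|w_r|=\sqrt{1-r^2\tau^2}\,|u_\theta|.
\]
So the boundary curve has finite length, and has one-sided limits at $-1$. By the Courant--Lebesgue lemma, the lengths of $u(\bB\cap\partial\bB_\rho(-1))$ tend to zero along some sequence $\rho\to0$. Hence the two limits agree, and the trace of $u$ is continuous.

Since $\Delta u=rH\,u_{x^1}\times u_{x^2}$, Wente's lemma shows that $u$ is the sum of a map in $W^{1,2}_0\cap C^0(\overline\bB)$ and the harmonic extension of its trace. So $u\in C^0(\overline\bB)$. For admissible $\varphi$ we have $\alpha^{r,0}_u(\varphi)=\lim_n\alpha^{r,0}_u(\zeta_n\varphi)=0$, and Proposition~\ref{prop:regularity} applies.
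\end{proof}

\section{Index comparison}\label{sec:index}
Let $u:\overline\bB\to\overline{\Omega'}$ be a smooth, non-constant, weakly conformal $(r,0)$-solution. In this section only, we write $H$ and $\tau$ for $rH$ and $r\tau$, and put $Q_u=Q^{r,0}_u$. By Proposition~\ref{prop:regularity}(b), the zero set of $\nabla u$ is finite, and near each zero $\nu=i\overline F\times F/|F|^2$ is smooth. Thus $u$ is a branched immersion.

\begin{prop}\label{prop:index}
If $I_u$ is negative definite on a plane in $C^\infty(\overline\bB)$, then $Q_u$ is negative definite on a plane of smooth admissible fields.
\end{prop}
\begin{proof}
The form $I_u$ is continuous on $W^{1,2}$. Using logarithmic cutoffs, we may assume that the functions in the plane vanish near the branch points. For each such $g$ we find a smooth field $\varphi$ with
\begin{equation}\label{eq:conformal-field}
\varphi\cdot\nu=g,\qquad\varphi_z\cdot u_z=0\ \text{ in }\bB,\qquad\varphi\cdot\bN=0\ \text{ on }\partial\bB,
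\end{equation}
and we show that~\eqref{eq:conformal-field} implies $Q_u(\varphi)=I_u(g)$. This suffices, as the conditions are linear.

Away from the branch points, let $\lambda=|u_{x^1}|$. On $\partial\bB$ put $\bn=u_r/\lambda$, $\bt=u_\theta/\lambda$, $\mm=\bN\times\bt$ and $\sigma=\bn\cdot\bN$. The boundary condition and $\nu=\bn\times\bt$ give
\begin{equation}\label{eq:frames}
\bn=\sigma\bN-\tau\mm,\qquad\nu=\tau\bN+\sigma\mm,\qquad\mm=\sigma\nu-\tau\bn,\qquad\sigma^2=1-\tau^2.
\end{equation}

\smallskip\noindent\textbf{Step 1: The field.} We try $\varphi=g\nu+\xi u_z+\bar\xi u_{\bz}$ with $\xi:\overline\bB\to\CC$. Since $u_{\bz}\cdot u_{\bz}=0$, the conditions~\eqref{eq:conformal-field} follow from
\[
\xi_{\bz}=-g\,\frac{\nu_{\bz}\cdot u_{\bz}}{|u_z|^2}\ \text{ in }\bB,\qquad\re(\bz\xi)=-\frac{\tau g}{\lambda\sigma}\ \text{ on }\partial\bB.
\]
Both right sides are smooth. Solve the first equation by the Cauchy transform of a smooth, compactly supported extension of its right side. Then add $z\phi(z)$, where $\phi$ is holomorphic with suitable real part on $\partial\bB$, to satisfy the second.

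\smallskip\noindent\textbf{Step 2: The interior term.} Recall that $f$ is constant near $\overline{\Omega'}$. From~\eqref{eq:by-parts} and~\eqref{eq:Q} we obtain
\[
Q_u(\varphi)=\int_\bB\varphi\cdot L\varphi+\int_{\partial\bB}\cB(\varphi),
\]
where
\begin{align*}
L\varphi&=-\Delta\varphi+H(\varphi_{x^1}\times u_{x^2}+u_{x^1}\times\varphi_{x^2}),\\
\cB(w)&=w\cdot(\varphi_r+\tau\bN\times\varphi_\theta)+\lambda\sigma h^\Sigma(\varphi,w).
\end{align*}
Here we have dropped $\tau\varphi\cdot\nabla_\varphi\bN\times u_\theta$, a triple product of vectors tangent to $\Sigma$.

Every map satisfies $(-\Delta u+Hu_{x^1}\times u_{x^2})\cdot u_z=-2(u_z\cdot u_z)_{\bz}$. Linearizing at our solution gives $L\varphi\cdot u_z=-4(\varphi_z\cdot u_z)_{\bz}=0$. So $L\varphi$ is normal, with
\[
\nu\cdot L\varphi=-\nu\cdot\Delta\varphi+H\,\nabla\varphi\cdot\nabla u.
\]
Next, $\nu_{\bz}+\frac H2u_{\bz}$ is a multiple of $u_z$, so $\nabla\varphi\cdot\nabla\nu=-\frac H2\nabla\varphi\cdot\nabla u$. Also $\Delta\nu=-|\nabla\nu|^2\nu$, because $H$ is constant. Expanding $\Delta g=\Delta(\varphi\cdot\nu)$, we conclude that
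\begin{equation}\label{eq:interior}
\varphi\cdot L\varphi=-g\Delta g-|\nabla\nu|^2g^2.
\end{equation}

\smallskip\noindent\textbf{Step 3: The boundary term.} On $\partial\bB$, the condition $\varphi_z\cdot u_z=0$ says that $\varphi_r\cdot\bt=-\varphi_\theta\cdot\bn$ and $\varphi_r\cdot\bn=\varphi_\theta\cdot\bt$. Also $\lambda h^\Sigma(\varphi,\bt)=\varphi_\theta\cdot\bN$. With~\eqref{eq:frames}, these identities give
\begin{align*}
\cB(\bt)&=\varphi_r\cdot\bt+\varphi_\theta\cdot(\sigma\bN-\tau\mm)=0,\\
\cB(\mm)&=\varphi_r\cdot(\mm+\tau\bn)+\lambda\sigma h^\Sigma(\varphi,\mm)=\sigma\big(g_r-\nu_r\cdot\varphi+\lambda h^\Sigma(\varphi,\mm)\big).
\end{align*}
Differentiating $\nu\cdot\bN=\tau$ in $\theta$, and using $\nu_\theta\cdot\bn=\nu_r\cdot\bt$, gives $\nu_r\cdot\bt=\lambda h^\Sigma(\bt,\mm)$. So the $\bt$-component of $\varphi$ cancels from the last bracket. Its $\mm$-component is $g/\sigma$, whence
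\begin{equation}\label{eq:boundary}
\cB(\varphi)=g\,g_r+\frac{g^2}\sigma\big(\tau\,\nu_r\cdot\bn+\lambda h^\Sigma(\mm,\mm)\big).
\end{equation}
Since $\widetilde X=\frac\sigma{|\sigma|}\bn$, $\widetilde\nu=\pm\mm$ and $u_r\cdot\bN=\lambda\sigma$, the coefficient of $g^2$ is the one in~\eqref{eq:I}. Integrating~\eqref{eq:interior} and~\eqref{eq:boundary} gives $Q_u(\varphi)=I_u(g)$.
\end{proof}

\section{Existence of critical points}\label{sec:existence}
\subsection{A mountain pass argument}
Fix $s\ge1$ and $\ep>0$, and write $E=E_{s,\ep}$ and $c=\omega(s,\ep)$.

\begin{lemm}\label{lemm:local}
A critical point of $E$ at level $c$ with index at least two lies in the closure of $\{E<c\}$, and has a neighborhood which meets only one component of $\{E<c\}$.
\end{lemm}
\begin{proof}
Choose coordinates $(\xi,y)$ centered at the point, with $\xi\in\RR^2$ and $y$ in a Banach space, such that the Hessian is negative definite in $\xi$. For small $\rho$, the function $E(\cdot,y)$ is strictly concave on $\{|\xi|\le\rho\}$ whenever $\|y\|<\rho$. In particular $E(\xi,0)<c$ for $0<|\xi|\le\rho$. So for some $\rho'<\rho$ we have $E<c$ on the connected set $\{|\xi|=\rho,\ \|y\|<\rho'\}$. A concave function is non-increasing along one of any two opposite rays from a point. Hence every point with $|\xi|<\rho$, $\|y\|<\rho'$ and $E<c$ can be joined to that set within $\{E<c\}$.
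\end{proof}

\begin{prop}\label{prop:mountain}
Let $\vartheta,\Lambda>0$ and $J=D+\vartheta P$. Suppose that $\omega(s+h,\ep+\vartheta h)<c+\Lambda h$ for all small $h>0$. Then $E$ has a non-constant critical point with $J\le\Lambda$ and index at most one.
\end{prop}
\begin{proof}
Suppose not. Let $\cK$ be the set of critical points with $E=c$ and $J\le\Lambda$, which is compact by Lemma~\ref{lemm:PS}. By Lemma~\ref{lemm:basic}(c), $o_0$ and $o_1$ lie in $\{E<c\}$. Let $\cO_0$ be the component of this open set containing $o_0$, and let $\cO_1$ be the union of the others. The definition of $c$ shows that $o_1\in\cO_1$.

\smallskip\noindent\textbf{Step 1: A separating set which avoids $\cK$.} Put $\cK_0=\cK\cap\overline{\cO_0}$ and $\cK_1=\cK\setminus\cK_0$. A point of $\cK_0$ is not a local minimum, so it is non-constant and has index at least two. By Lemma~\ref{lemm:local}, it has an open neighborhood which contains no constant map and misses $\cO_1$. Any point of $\cK$ in this neighborhood lies in the closure of $\{E<c\}$, by the same lemma, and hence in $\overline{\cO_0}$. So the neighborhood also misses $\cK_1$.

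By compactness there is an open set $\cU\supset\cK_0$ whose closure misses $\cO_1\cup\cK_1$. The closed set $\cF=\partial(\cO_0\cup\cU)$ is then disjoint from $\cO_0$, $\cO_1$ and $\cK$. In particular $E\ge c$ on $\cF$. Every path from $\cO_0$ to $\cO_1$ meets $\cF$.

\smallskip\noindent\textbf{Step 2: A point of $\cK$ in $\cF$.} For small $h$ there is a path $\gamma$ from $o_0$ to $o_1$ on which
\begin{equation}\label{eq:good-path}
E+hJ\le c+\Lambda h.
\end{equation}
Let $\eta=h^{1/3}$. A partition of unity gives a locally Lipschitz vector field $V$ on $\cM$ with $\|V\|_{1,4}\le1$ and $dE(V)\le0$, such that $dE(V)\le-\eta$ wherever $\|dE\|\ge2\eta$. Its flow is complete, since $\cM$ is closed in $W^{1,4}$, and it lifts to $\tM$. Let $\gamma$ flow for time $\eta$. The endpoints stay in $\cO_0$ and $\cO_1$, so some flow line that starts on $\gamma$ ends on $\cF$.

On this line $c\le E\le c+\Lambda h$, and by~\eqref{eq:good-path} its initial point has $J\le\Lambda$. Since $\eta^2>\Lambda h$ for small $h$, the line contains a point with $\|dE\|<2\eta$. Its length is at most $\eta$. By Lemma~\ref{lemm:PS}, along a sequence $h\to0$ these lines shrink to a point of $\cK\cap\cF$. This contradicts Step 1.
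\end{proof}

\subsection{Choice of the parameters}
\begin{prop}\label{prop:existence}
For almost every $s>1$ there are $s_k\to s$, $\ep_k>0$ and non-constant critical points $u_k$ of $E_{s_k,\ep_k}$ of index at most one, such that
\[
\sup_kD(u_k)<\infty\qquad\text{and}\qquad\ep_kP(u_k)\to0.
\]
\end{prop}
\begin{proof}
The function $\omega$ is non-decreasing in both variables. Since $P$ is bounded on each path, $\omega(s,\ep)\to\omega(s,0)$ as $\ep\to0$. Let $s$ be any point where $\omega(\cdot,0)$ is differentiable, and let $\Lambda$ exceed the derivative. For each small $h>0$ we have $\omega(s+h,0)<\omega(s,0)+\Lambda h$. So there is $\vartheta>0$, depending on $h$, with
\[
\omega(s+h,\vartheta h)<\omega(s,0)+\Lambda h.
\]
The non-decreasing function $t\mapsto\omega(s+t,\vartheta t)$ therefore has derivative less than $\Lambda$ at some $t\in(0,h)$. Proposition~\ref{prop:mountain} gives a non-constant critical point of $E_{s+t,\vartheta t}$ of index at most one with $D+\vartheta P\le\Lambda$. For it, $D\le\Lambda$ and $\vartheta tP\le\Lambda h$. Now let $h\to0$.
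\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
For almost every $r\in(0,1)$, Proposition~\ref{prop:existence} applies to $s=1/r$. Let $u_k$ be the resulting maps, and put $r_k=1/s_k$.

\smallskip\noindent\textbf{Step 1: Rescaling.} Define
\[
\rho_k=\min\big\{|x-x'|:\ x,x'\in\overline\bB,\ |u_k(x)-u_k(x')|\ge\delta_0\big\}>0,
\]
and let $x_k,x_k'$ attain the minimum. By Lemma~\ref{lemm:basic}(b), $u_k$ changes by more than $4\delta_0$ along some segment. Cutting the segment into four equal parts shows that $\rho_k\le\frac12$. After a rotation of $\bB$ we may assume that $x_k\in[0,1]$. Passing to a subsequence, we are in one of two cases.

If $R_k:=(1-x_k)/\rho_k\to\infty$, let $U=\RR^2$ and $m_k(z)=x_k+\rho_kz$ on $\bB_{R_k}(0)$. If $(1-x_k)/\rho_k$ is bounded, let $U=\RR^2_+$ and use the conformal map onto $\bB$ given by
\[
m_k(z)=\frac{2+i\rho_kz}{2-i\rho_kz},\qquad m_k^{-1}(x)=\frac{2i}{\rho_k}\cdot\frac{1-x}{1+x}.
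\]
In both cases $|m_k'|\le\rho_k$ and $|\nabla\log|m_k'||\le\rho_k\le\frac12$. Moreover $m_k^{-1}(x_k)$ and $m_k^{-1}(x_k')$ stay bounded. In the second case this holds because $|1-x|\le C\rho_k$ and $|1+x|\ge\frac12$ for $x=x_k,x_k'$.

The map $v_k=u_k\circ m_k$ is an $(r_k,a_k)$-solution with $a_k=r_k\ep_k|m_k'|^{-2}$. We have
\[
|v_k|\le R_0,\qquad|\nabla\log a_k|\le1,\qquad\int|\nabla v_k|^2\le2D(u_k),\qquad\int a_k|\nabla v_k|^4\le4\ep_kP(u_k).
\]
By the definition of $\rho_k$, also $|v_k(z)-v_k(z')|\le\delta_0$ for $|z-z'|\le1$. So Proposition~\ref{prop:compactness} yields a locally uniform limit $v$. It is non-constant, since the values of $v_k$ at $m_k^{-1}(x_k)$ and $m_k^{-1}(x_k')$ are at least $\delta_0$ apart. Hence $v$ is a bounded $(r,0)$-solution of finite energy.

\smallskip\noindent\textbf{Step 2: The disk.} By Propositions~\ref{prop:regularity} and~\ref{prop:max}, we must have $U=\RR^2_+$, and $v$ is smooth and weakly conformal with values in $\overline{\Omega'}$. Let $m:\RR^2_+\to\bB$ be a biholomorphic map with $m(\infty)=-1$. By Proposition~\ref{prop:removal}, $u=v\circ m^{-1}$ extends to a smooth $(r,0)$-solution on $\overline\bB$. It solves~\eqref{eq:bvp} with data $(rH,r\tau)$, and it is a branched immersion, as noted at the start of Section~\ref{sec:index}.

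\smallskip\noindent\textbf{Step 3: The index.} Suppose that $I_u$ has index at least two. By Proposition~\ref{prop:index}, $Q^{r,0}_u$ is negative definite on a plane of smooth admissible fields. Since $u$ is smooth, this form is continuous in the $W^{1,2}$ norm. So after multiplying by a logarithmic cutoff, we may assume that the fields vanish near $-1$. Composed with $m$, they are admissible for $v$. By Proposition~\ref{prop:compactness}(b), $Q^{r_k,a_k}_{v_k}$ is then negative definite on a plane for large $k$. Transporting this plane to $\overline\bB$ by $m_k$ shows that $u_k$ has index at least two, a contradiction. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
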